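\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ipr}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Fractional Sylvester-Gallai Theorems for Flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-flat spanned by a finite set $S$ is elementary if it contains only
$k+1$ points of $S$. The set is a $\delta$-SG$_k$ configuration if, for any
$k$ independent points of $S$, at least a fraction $\delta$ of the points of
$S$ fail to extend them to an elementary $k$-flat. Barak, Dvir, Wigderson
and Yehudayoff (2011) bounded the dimension of such a configuration in
complex space in terms of $k$ and $\delta$. Dvir, Saraf and Wigderson (2014)
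improved the bound to one that is exponential in $k$. We prove that the
dimension is less than $4k/\delta-1$. There are real examples of dimension
greater than $4k/\delta-2k-3$, so the leading term is the correct one for
every $k$. The proof is elementary.
\end{abstract}

\section{Introduction}
Let $S$ be a set of $n$ points in a real or complex projective space. By
the \emph{dimension} of $S$ we mean the dimension of its span. A $k$-flat
spanned by points of $S$ is \emph{elementary} if it contains exactly $k+1$
points of $S$. The Sylvester-Gallai theorem says that a real set of
dimension at least $2$ has an elementary line, and Kelly \cite{Kelly} proved
the same for a complex set of dimension at least $3$. Bonnice and Edelstein
\cite{BE} deduced from a theorem of Hansen \cite{Hansen} that a real set of
dimension at least $2k$ has an elementary $k$-flat. For complex sets, Geelen
and Kroeker \cite{GK} showed that dimension $4^k-1$ is enough.

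Barak, Dvir, Wigderson and Yehudayoff \cite{BDWY} introduced fractional
versions of these statements. Let $k\geq1$ and $0<\delta\leq1$. The set $S$
is a \emph{$\delta$-SG$_k$ configuration} if for any independent
$x_1,\dots,x_k\in S$, with span $T$, there are at least $\delta n$ points
$y\in S$ such that either $y\in T$, or the $k$-flat spanned by $T$ and $y$
is not elementary. It is a \emph{$\delta$-SG$_k^*$ configuration} if the
same holds with the second alternative strengthened to: the $k$-flat spanned
by $T$ and $y$ contains a point of $S$ outside $T\cup\{y\}$. Write
$f_k(\delta)$ and $f_k^*(\delta)$ for the largest dimensions of complex
configurations of these two kinds, so that $f_k^*(\delta)\leq f_k(\delta)$.
How large are these numbers?

Both were shown to be finite in \cite{BDWY}. Dvir, Saraf and Wigderson
\cite{DSW} proved that $f_k^*(\delta)=O(k/\delta)$, and gave a bound for
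$f_k(\delta)$ that is exponential in $k$ and of order $\delta^{-k}$ for
fixed $k$. For $k=1$ the leading term $4/\delta$ was obtained by Dvir, Garg,
Oliveira and Solymosi \cite{DGOS}. We show that both functions equal
$4k/\delta+O(k)$.

\begin{theorem}\label{main}
For all $k\geq1$ and $0<\delta\leq1$,
\[
\frac{4k}{\delta}-2k-3\;<\;f_k^*(\delta)\;\leq\;f_k(\delta)\;<\;
\frac{4k}{\delta}-1 .
\]
The lower bound is given by a real configuration.
\end{theorem}

The upper bound comes from the following statement.

\begin{theorem}\label{star}
Let $S$ be a set of $n$ points spanning $\Proj^d(\C)$, where $d\geq4k-1$.
Then there are $k$ independent points of $S$ that lie together in at least
\[
\Bigl(1-\frac{4k}{d+1}\Bigr)n+3
\]
elementary $k$-flats.
\end{theorem}

The case $k=1$ is known. It appears in Kroeker and Lund
\cite[Theorem~1.3]{KL}, who note that it also follows from a rank bound of
Dadush, Eisenbrand, Pinchasi, Rothvoss and Singer. With one more dimension,
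the proof of Theorem~\ref{star} also gives a lower bound for the total
number of elementary flats.

\begin{theorem}\label{count}
For each $k\geq 1$ there is $c_k>0$ with the following property. If $S$ is a
finite set in a complex projective space, and every flat of dimension at
most $4k-1$ misses at least $g\geq1$ points of $S$, then $S$ has at least
$c_kg^{k+1}$ elementary $k$-flats.
\end{theorem}

When $g$ is a fixed fraction of $n$, this is the largest possible order of
magnitude. For $k=1$ a quadratic bound of this kind was found by Basit,
Dvir, Saraf and Wolf \cite{BDSW}, and it was obtained under a weaker
hypothesis in \cite{KL}.

We choose the $k$ points one at a time, projecting from each before choosing
the next. A single choice uses known tools. We normalize the vectors as
Barthe \cite{Barthe} and Forster \cite{Forster} did, and use the fact that
three collinear points cannot be nearly orthogonal, as in \cite{DSWlcc} and
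\cite{dBP}. The idea of first dividing out a flat that maximizes the number
of its points minus a multiple of its rank is taken from \cite{KL}. The
difficulty lies in repeating the choice. A point at which two points of $S$
have been merged can no longer be chosen, but it can still spoil a line
through two others, and the points that remain available might collapse
into a small flat. The new ingredient is an inequality that rules out this
collapse and loses only $4$ units of rank in each projection
(Lemma~\ref{step}).

Section~\ref{notation} sets up this inequality, and Section~\ref{normal}
recalls the normalization. Theorems~\ref{star}, \ref{main} and \ref{count}
are proved, in this order, in Sections~\ref{starsection}, \ref{mainsection}
and \ref{countsection}.

\section{Notation and definitions}\label{notation}
Let $V$ be a finite-dimensional complex vector space. We identify the flats
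of $\Proj(V)$ with the subspaces of $V$, and write $\rk F$ for the dimension
of $F$ as a vector space. Thus a $k$-flat has rank $k+1$, and the empty flat
has rank $0$. Flats need not be spanned by the point set under discussion.
We write $F+G$ for the span of two flats, and put $t_+=\max(t,0)$.

A \emph{marked set} is a finite set $E\subset\Proj(V)$, some of whose points
are declared to be \emph{simple}. The number of simple points is denoted by
$\sigma(E)$. A \emph{line of $E$} is a line containing at least two points
of $E$, and it is \emph{long} if it contains at least three.

If $x\in E$ is simple, the \emph{projection} $E/x$ is the following marked
set in $\Proj(V/x)$. Its points are the lines of $E$ through $x$. Such a
line is simple if it contains just one point of $E$ other than $x$, and that
point is simple.

Suppose that we start from $E_0=S$, with all points simple, and obtain
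$E_1,E_2,\dots$ by successive projections from simple points. By induction
on $j$, the first $j$ centres of projection are the images of uniquely
determined independent points $x_1,\dots,x_j\in S$, and the span of these
contains no other point of $S$. The points of $E_j$ correspond to the
$j$-flats spanned by $x_1,\dots,x_j$ and one more point of $S$, and the
simple points correspond to the elementary ones. In particular,
\begin{equation}\label{meaning}
\sigma(E_k)\text{ is the number of elementary $k$-flats through }
x_1,\dots,x_k .
\end{equation}

Let $B$ and $D$ be real numbers with $D>0$. We call a marked set $E$
\emph{$(B,D)$-spread} if
\begin{equation}\label{spread}
\abs{E\cap F}-\sigma(E)\leq D\,(\rk F-B)\quad\text{for every flat }F.
\end{equation}
The first term counts all points of $E$ in $F$, simple or not. The condition
remains true if $B$ is decreased. Applied to the empty flat it gives
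\begin{equation}\label{empty}
DB\leq\sigma(E).
\end{equation}

\section{A normalization}\label{normal}
The next lemma is a form of the theorem of Barthe \cite{Barthe} and Forster
\cite{Forster}; compare \cite[Lemma~2.1]{KL}. We include a proof, which
consists of minimizing a ratio involving a determinant.

\begin{lemma}\label{frame}
Let $v_1,\dots,v_N$ be non-zero vectors in $\C^q$, repetitions allowed.
Suppose that each subspace $W$ contains $v_i$ for at most $D\rk W$ indices
$i$. Then there are unit vectors $u_1,\dots,u_N\in\C^q$ such that
\begin{equation}\label{bessel}
\sum_{i=1}^N\abs{\ipr{u_i}{w}}^2\leq D\norm{w}^2\quad\text{for all }w\in\C^q,
\end{equation}
and such that each subfamily of the $u_i$ has rank at most that of the
corresponding subfamily of the $v_i$.
\end{lemma}

\begin{proof}
Fix $D'>D$. On the set of Hermitian matrices $H$ with all eigenvalues in
$(0,1]$, consider
\[
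\Phi(H)=(\det H)^{-D'}\prod_{i=1}^N v_i^*Hv_i .
\]
We first show that $\Phi$ has a minimum. Take a sequence of matrices along
which $\Phi$ tends to its infimum. For a matrix $H$ of the sequence let
$h_1\leq\dots\leq h_q$ be the eigenvalues, and put $h_{q+1}=1$. After
passing to a subsequence, the matrices converge, and corresponding
orthonormal eigenbases converge to a basis $e_1,\dots,e_q$. Let $j(i)$ be
the largest $j$ with $\ipr{v_i}{e_j}\neq0$. There is $\gamma>0$ such that,
far enough along the sequence, $v_i^*Hv_i\geq\gamma h_{j(i)}$ for all $i$.
By hypothesis, the number $N_j$ of indices with $j(i)\leq j$ is at most
$Dj$. Hence
\[
\prod_{i=1}^N h_{j(i)}=\prod_{j=1}^q\Bigl(\frac{h_j}{h_{j+1}}\Bigr)^{N_j}
\geq\prod_{j=1}^q\Bigl(\frac{h_j}{h_{j+1}}\Bigr)^{Dj}=(\det H)^D,
\]
and $\Phi(H)\geq\gamma^N(\det H)^{D-D'}$. So $\det H$ stays away from $0$,
and the limit of the sequence is positive definite and minimizes $\Phi$.

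Let $H$ now be this minimizer, and let $y\in\C^q$. For small $t\geq0$ the
matrix $H_t=H-t(Hy)(Hy)^*$ lies in the domain of $\Phi$, and
$\det H_t=(1-t\,y^*Hy)\det H$. The derivative of $\log\Phi(H_t)$ at $t=0$ is
non-negative, which says that
\[
\sum_{i=1}^N\frac{\abs{v_i^*Hy}^2}{v_i^*Hv_i}\leq D'\,y^*Hy .
\]
Thus the vectors $H^{1/2}v_i/\norm{H^{1/2}v_i}$ satisfy \eqref{bessel} with
$D'$ in place of $D$, and their subfamilies have the same ranks as those of
the $v_i$. Let $D'$ decrease to $D$ through a sequence along which these
unit vectors converge. Ranks cannot increase in the limit.
\end{proof}

\section{Proof of Theorem~\ref{star}}\label{starsection}
We attach a cost to each possible centre of projection. The same cost will
bound both the number of simple points lost and the decrease in $B$.

\begin{lemma}\label{step}
Let $E$ be $(B,D_0)$-spread, where $B>0$. Then there are a number $D$ with
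$D_0\leq D\leq\sigma(E)/B$, a set $X$ of simple points with
\[
\abs{X}\geq D\,(B+1-\lceil B\rceil)>0,
\]
and a function $c\colon X\to[0,\infty)$ with mean at most $4D-3$, such that
for every $x\in X$:
\begin{enumerate}
\item[(a)] $\sigma(E/x)\geq\sigma(E)-c(x)$;
\item[(b)] $E/x$ is $\bigl(B-c(x)/D,\;D\bigr)$-spread.
\end{enumerate}
\end{lemma}

Let us first deduce the theorem. Put $B_j=d+1-4j$, so that $B_j\geq4$ for
$j<k$. Since $S$ spans $\Proj^d(\C)$, each flat $F$ misses at least
$d+1-\rk F$ points of $S$. Hence $E_0=S$, with all points simple, is
$(B_0,1)$-spread. Suppose that $j<k$ and that $E_j$ is $(B_j,D_j)$-spread
for some $D_j$. Apply Lemma~\ref{step}, choose $x\in X$ with
$c(x)\leq4D-3$, and put $E_{j+1}=E_j/x$. By (b) this set is
$(B_{j+1},D)$-spread, and by (a)
\[
\sigma(E_{j+1})\geq\sigma(E_j)-\frac{4\sigma(E_j)}{B_j}+3
=\frac{B_{j+1}}{B_j}\,\sigma(E_j)+3 .
\]
It follows that $\sigma(E_k)\geq nB_k/B_0+3$. By \eqref{meaning}, this is
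the assertion of Theorem~\ref{star}.

\begin{proof}[Proof of Lemma~\ref{step}]
Write $\sigma=\sigma(E)$. The pair $(\abs{E\cap F},\rk F)$ takes finitely
many values, so \eqref{spread} is a finite system of linear inequalities in
$D$. It has the solution $D_0$, and by \eqref{empty} its solutions are at
most $\sigma/B$. Let $D$ be the largest solution. The inequalities with
$\rk F\geq B$ stay true when $D$ increases. Hence there is a flat $L$ with
$\rk L<B$ and
\begin{equation}\label{tight}
\abs{E\cap L}-\sigma=D\,(\rk L-B).
\end{equation}
Subtracting this from \eqref{spread} gives
\begin{equation}\label{densest}
\abs{E\cap F}-\abs{E\cap L}\leq D\,(\rk F-\rk L)
\quad\text{for every flat }F.
\end{equation}
Let $X$ be the set of simple points outside $L$. By \eqref{tight} we have
$\abs X\geq D(B-\rk L)$, and $\rk L\leq\lceil B\rceil-1$. This is the
required bound on $\abs X$.

Represent each $y\in E\setminus L$ by a non-zero vector of $V/L$. By
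\eqref{densest}, Lemma~\ref{frame} applies to these vectors. Let $u_y$ be
the unit vectors it provides, and put $u_y=0$ for $y\in E\cap L$. For
$x,y\in E$ set
\[
\omega_{xy}=\abs{\ipr{u_x}{u_y}}^2\in[0,1].
\]
Fix $x\in X$. Since $\omega_{xx}=1$, inequality \eqref{bessel} gives
\begin{equation}\label{row}
\sum_{y\in E\setminus\{x\}}\omega_{xy}\leq D-1 .
\end{equation}
If $F$ is a flat containing $L$ and $x$, then the vectors $u_y$ with
$y\in E\cap F$ span a space of rank at most $\rk F-\rk L$. Complete $u_x$ to
an orthonormal basis of this space, and sum \eqref{bessel} over the basis
vectors $w$ other than $u_x$. Each $y\in(E\cap F)\setminus L$ contributes
$1-\omega_{xy}$ to the left side. Adding the points of $L$, we find
\begin{equation}\label{trace}
\sum_{y\in E\cap F}(1-\omega_{xy})\leq\abs{E\cap L}+D\,(\rk F-\rk L-1).
\end{equation}

Let $\ell$ be a line of $E$ through $x$. If $\ell$ is long, let $m(x,\ell)$
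be the number of simple points on $\ell$ other than $x$. Otherwise let
$m(x,\ell)=0$. Put
\[
e(x,\ell)=\Bigl(1-\sum_{y\in E\cap\ell}(1-\omega_{xy})\Bigr)_+ .
\]
With all sums over the lines of $E$ through $x$, we define
\[
c(x)=1+\sum_\ell m(x,\ell)+\sum_\ell e(x,\ell).
\]
The simple points lost in projecting from $x$ are $x$ itself and those
counted by the $m(x,\ell)$. Therefore
\begin{equation}\label{cost}
c(x)=\sigma-\sigma(E/x)+\sum_\ell e(x,\ell),
\end{equation}
which proves (a).

For (b), let $\nu(F)$ denote the number of lines of $E$ through $x$ that lie
in a given flat $F\ni x$. This is the number of points of $E/x$ in the flat
$F/x$, which has rank $\rk F-1$. So we have to show that
\begin{equation}\label{goal}
\nu(F)-\sigma(E/x)\leq D\,(\rk F-1-B)+c(x)
\quad\text{for every flat }F\ni x.
\end{equation}
The points of $(E\cap L)\setminus F$ are joined to $x$ by distinct lines,
since $x\notin L$. These lines lie in $F+L$ but not in $F$. Using
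\eqref{densest} for the flat $F\cap L$, we get
\begin{align*}
\nu(F+L)-\nu(F)&\geq\abs{E\cap L}-\abs{E\cap F\cap L}\\
&\geq D\,\bigl(\rk L-\rk(F\cap L)\bigr)=D\,\bigl(\rk(F+L)-\rk F\bigr).
\end{align*}
Thus \eqref{goal} for $F+L$ implies \eqref{goal} for $F$, and we may assume
that $F\supseteq L$. By definition, each line $\ell$ of $E$ through $x$
satisfies
\[
1\leq\sum_{y\in E\cap\ell}(1-\omega_{xy})+e(x,\ell),
\]
where the term $y=x$ is zero. Sum this over the lines that lie in $F$, and
apply \eqref{trace}, \eqref{tight} and \eqref{cost} in turn:
\begin{align*}
\nu(F)&\leq\abs{E\cap L}+D\,(\rk F-\rk L-1)+\sum_\ell e(x,\ell)\\
&=\sigma+D\,(\rk F-1-B)+\sum_\ell e(x,\ell)\\
&=\sigma(E/x)+D\,(\rk F-1-B)+c(x).
\end{align*}
This is \eqref{goal}.

The mean of $c$ can be estimated one line at a time.

\begin{lemma}\label{line}
For every line $\ell$ of $E$,
\begin{equation}\label{local}
\sum_{x\in X\cap\ell}\bigl(m(x,\ell)+e(x,\ell)\bigr)
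\leq4\sum_{x\in X\cap\ell}\ \sum_{y\in(E\cap\ell)\setminus\{x\}}\omega_{xy}.
\end{equation}
\end{lemma}

Two distinct points lie on exactly one line. So summing \eqref{local} over
all $\ell$ and using \eqref{row} gives
$\sum_{x\in X}(c(x)-1)\leq4(D-1)\abs X$. Hence the mean of $c$ is at most
$4D-3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{line}]
Let $s=\abs{E\cap\ell}$ and $p=\abs{X\cap\ell}$. We may assume that
$p\geq1$, so that $\ell\not\subseteq L$.

Suppose first that $\ell$ contains a point $z\in E\cap L$, necessarily
unique, and let $x\in X\cap\ell$. Since $\omega_{xz}=0$, we have
$e(x,\ell)=0$. The other $s-1$ points of $E\cap\ell$ have proportional
images in $V/L$. Hence their vectors $u_y$ are proportional, and the inner
sum on the right of \eqref{local} equals $s-2$. Now $m(x,\ell)=0$ if $s=2$,
and $m(x,\ell)\leq s-1\leq4(s-2)$ if $s\geq3$. So \eqref{local} holds.

From now on $\ell$ contains no point of $E\cap L$. Then $p$ is the number of
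simple points on $\ell$. If $s=2$ or $p=1$, then $m(x,\ell)=0$, while
$e(x,\ell)\leq\omega_{xy}$ for any other point $y\in E\cap\ell$. This gives
\eqref{local}. We are left with $s\geq3$ and $p\geq2$, where
$m(x,\ell)=p-1$.

For distinct $x,y,z\in E\cap\ell$ put
$t=\omega_{xy}+\omega_{xz}+\omega_{yz}$. The Gram matrix of $u_x,u_y,u_z$
has trace $3$ and rank at most $2$. The sum of the squares of its
eigenvalues is therefore at least $9/2$. This sum equals $3+2t$, whence
\begin{equation}\label{triple}
t\geq3/4 .
\end{equation}
If $x\in X$, we also have
\begin{equation}\label{excess}
e(x,\ell)\leq(\omega_{xy}+\omega_{xz}-1)_+\leq(t-1)_+ .
\end{equation}

If $p=2$, let $x,y$ be the simple points and $z$ any third point of
$E\cap\ell$. The left side of \eqref{local} is at most $2+2(t-1)_+$. By
\eqref{triple} this is at most $4t$, and the right side is at least $4t$.

If $p\geq3$, then by \eqref{triple} and \eqref{excess} any three distinct
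points $x,y,z\in X\cap\ell$ satisfy
\[
6+e(x,\ell)+e(y,\ell)+e(z,\ell)\leq6+3(t-1)_+
\leq8\,(\omega_{xy}+\omega_{xz}+\omega_{yz}).
\]
Sum this over the $\binom p3$ triples and divide by $p-2$. The result is
\[
p(p-1)+\frac{p-1}{2}\sum_{x\in X\cap\ell}e(x,\ell)
\leq4\sum_{x\in X\cap\ell}\ \sum_{y\in(X\cap\ell)\setminus\{x\}}\omega_{xy},
\]
which implies \eqref{local} because $(p-1)/2\geq1$.
\end{proof}

Theorem~\ref{star} is now proved. \qed

\section{Proof of Theorem~\ref{main}}\label{mainsection}
Let $S$ be a set of $n$ points of dimension $d\geq4k/\delta-1$. Then
$d\geq4k-1$, and Theorem~\ref{star} gives $k$ independent points that lie in
at least $(1-\delta)n+3$ elementary $k$-flats. These flats are spanned by
the $k$ points together with distinct further points of $S$. Fewer than
$\delta n$ points are left, so $S$ is not a $\delta$-SG$_k$ configuration.
This proves the upper bound.

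For the lower bound we use the complete graph. Put
\[
m=\left\lfloor\frac{2k}{1-\sqrt{1-\delta}}\right\rfloor\geq2k ,
\]
and let $S$ consist of the $n=\binom m2$ points represented by the vectors
$e_i-e_j\in\R^m$, $i<j$. We regard them as the edges of the complete graph
on $m$ vertices. Any $k$ independent points form a forest, and their span
$T$ contains exactly those edges whose ends lie in the same component of the
forest.

Let $y\notin T$ be an edge that shares a vertex with an edge of the forest.
Then $y$ joins two components, one of which has at least two vertices. So a
second edge joins the same two components. It lies in the span of $T$ and
$y$, and outside $T\cup\{y\}$. Thus every edge that meets an edge of the
forest is counted in the definition of a $\delta$-SG$^*_k$ configuration.
The edges of the forest cover at most $2k$ vertices, so the number of other
edges is at most
\[
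\binom{m-2k}{2}\leq\Bigl(1-\frac{2k}{m}\Bigr)^2\binom m2\leq(1-\delta)n .
\]
Hence $S$ is a $\delta$-SG$_k^*$ configuration. Its dimension is
\[
m-2>\frac{2k\,(1+\sqrt{1-\delta})}{\delta}-3\geq\frac{4k}{\delta}-2k-3,
\]
where we used $\sqrt{1-\delta}\geq1-\delta$. \qed

\section{Proof of Theorem~\ref{count}}\label{countsection}
We repeat the argument of Section~\ref{starsection}, allowing a slightly
larger cost so that many centres are available at each step. Put
\[
D_0=\frac{g}{4k+1},\qquad B_j=4(k-j)+1-\frac{j}{k+1}\quad(0\leq j\leq k).
\]
The set $E_0=S$, with all points simple, is $(B_0,D_0)$-spread. Indeed, if
$\rk F\leq4k$ then the left side of \eqref{spread} is at most $-g=-D_0B_0$.
If $\rk F\geq4k+1$ then the left side is at most $0$ and the right side is
at least $0$.

Suppose that $j<k$ and that $E_j$ is $(B_j,D_j)$-spread with $D_j\geq D_0$.
Lemma~\ref{step} gives $D\geq D_0$ and a set $X$ with
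\[
\abs X\geq D\Bigl(1-\frac{j}{k+1}\Bigr)\geq\frac{D_0}{k+1}.
\]
The function $c$ is non-negative with mean less than $4D$. By Markov's
inequality, at least a fraction $1/(4k+5)$ of the points $x\in X$ satisfy
\[
c(x)\leq\Bigl(4+\frac1{k+1}\Bigr)D=(B_j-B_{j+1})D .
\]
For each of these, $E_{j+1}=E_j/x$ is $(B_{j+1},D)$-spread.

We therefore have at least $D_0/((k+1)(4k+5))$ choices at each of $k$ steps.
However these are made, \eqref{empty} gives
$\sigma(E_k)\geq D_0B_k=D_0/(k+1)$. By \eqref{meaning}, each simple point of
$E_k$ completes the chosen points to an ordered $(k+1)$-tuple that spans an
elementary $k$-flat. Each such flat arises at most $(k+1)!$ times. So the
theorem holds with
\[
c_k=\frac{1}{(k+1)!}\,\bigl((k+1)(4k+1)(4k+5)\bigr)^{-(k+1)} .
\]
\qed

\bigskip
Theorem~\ref{main} does not determine the term of order $k$. For $\delta=1$
it shows that a complex set of dimension $4k-1$ has an elementary $k$-flat.
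Geelen and Kroeker \cite{GK} conjectured that dimension $3k$ is enough, and
our argument does not reach this. As they observe, $k$ copies of the Hesse
configuration in independent planes have dimension $3k-1$ and no elementary
$k$-flat. At the other end of the range, the complete graphs of
Section~\ref{mainsection} have dimension $(4/\delta-1)k-O(1+\delta k)$. Both
examples point to the same second term. Is
$f_k(\delta)\leq(4/\delta-1)k$ for all $k$ and $\delta$?

\begin{thebibliography}{99}

\bibitem{BDWY}
B.~Barak, Z.~Dvir, A.~Wigderson and A.~Yehudayoff, Rank bounds for design
matrices with applications to combinatorial geometry and locally correctable
codes, \emph{Proc.\ 43rd ACM Symposium on Theory of Computing} (2011),
519--528.

\bibitem{Barthe}
F.~Barthe, On a reverse form of the Brascamp-Lieb inequality,
\emph{Invent.\ Math.} \textbf{134} (1998), 335--361.

\bibitem{BDSW}
A.~Basit, Z.~Dvir, S.~Saraf and C.~Wolf, On the number of ordinary lines
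determined by sets in complex space, \emph{Discrete Comput.\ Geom.}
\textbf{61} (2019), 778--808.

\bibitem{BE}
W.~Bonnice and M.~Edelstein, Flats associated with finite sets in
$\Proj^d$, \emph{Nieuw Arch.\ Wisk.} \textbf{15} (1967), 11--14.

\bibitem{dBP}
M.~de Borbon and D.~Panov, The Hirzebruch quadratic form of a hyperplane
arrangement and flat logarithmic connections, preprint.

\bibitem{DGOS}
Z.~Dvir, A.~Garg, R.~Oliveira and J.~Solymosi, Rank bounds for design
matrices with block entries and geometric applications,
\emph{Discrete Analysis} 2018:5.

\bibitem{DSW}
Z.~Dvir, S.~Saraf and A.~Wigderson, Improved rank bounds for design matrices
and a new proof of Kelly's theorem, \emph{Forum Math.\ Sigma} \textbf{2}
(2014), e4.

\bibitem{DSWlcc}
Z.~Dvir, S.~Saraf and A.~Wigderson, Breaking the quadratic barrier for
3-LCC's over the reals, \emph{Proc.\ 46th ACM Symposium on Theory of
Computing} (2014), 784--793.

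\bibitem{Forster}
J.~Forster, A linear lower bound on the unbounded error probabilistic
communication complexity, \emph{J.\ Comput.\ System Sci.} \textbf{65}
(2002), 612--625.

\bibitem{GK}
J.~Geelen and M.~E.~Kroeker, A Sylvester-Gallai-type theorem for
complex-representable matroids, arXiv:2212.03307.

\bibitem{Hansen}
S.~Hansen, A generalization of a theorem of Sylvester on the lines
determined by a finite point set, \emph{Math.\ Scand.} \textbf{16} (1965),
175--180.

\bibitem{Kelly}
L.~M.~Kelly, A resolution of the Sylvester-Gallai problem of J.-P.~Serre,
\emph{Discrete Comput.\ Geom.} \textbf{1} (1986), 101--104.

\bibitem{KL}
M.~E.~Kroeker and B.~Lund, Ordinary lines, point degrees, and matroid
density, arXiv:2610.21415.

\end{thebibliography}

\end{document}
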